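\documentclass[3p,preprint]{elsarticle}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\algtext*{EndIf}
\algtext*{EndWhile}
\algtext*{EndFor}

\begin{document}
\begin{frontmatter}
\title{Critical Factorizations in Linear Time and Constant Space\\ on Unordered Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that the leftmost critical factorization of a string can be found in linear time and constant space when letters can only be tested for equality. The same bounds hold for the first critical point at or after any given position.
\end{abstract}
\end{frontmatter}

\section{Introduction}

The critical factorization theorem says that every string can be cut at a place where the shortest repetition across the cut is as long as the period of the whole string. In string matching, such a cut replaces the tables that are usually built for the pattern. This is how the algorithm of Crochemore and Perrin~\cite{CP} and the real time algorithm of Breslauer, Grossi, and Mignosi~\cite{BGM} work in constant space. For these applications, the cut itself should also be found in constant space.

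The definition of a critical factorization involves only equalities of letters, yet the standard linear time and constant space construction~\cite{CP,Duval} needs an ordered alphabet. Answering a question from~\cite{BGM}, Kosolobov~\cite{Kos} gave a linear time algorithm for unordered alphabets, where only equality tests are available. His algorithm returns the leftmost critical factorization and takes linear space. He asked whether some critical factorization, leftmost or not, can be found on an unordered alphabet in linear time and constant space. These bounds are known to be attainable with equality tests for string matching~\cite{GS} and for the computation of the period~\cite{CR}. Linear time algorithms are also known for unbordered conjugates on unordered alphabets~\cite{DLL} and, with linear space, for all local periods on integer alphabets~\cite{DKKLL}.

We solve Kosolobov's problem in a stronger form: linear time, constant space, and equality tests suffice to find the \emph{leftmost} critical point and, more generally, the first critical point at or after a given position. As far as we know, these bounds for the leftmost critical point are new even on a binary ordered alphabet. The solution has two ingredients. The first is a short algorithm that computes the maximal suffix of a string for an order of letters that is chosen during the computation. It yields some critical factorization and thus already answers the original question. The second is a way to skip repeated work in the scan from~\cite{Kos} while remembering only a constant number of bits per length scale.

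Section~\ref{SectPrel} fixes the notation and the model. The maximal suffix algorithm is given in Section~\ref{SectSuffix} and is applied in Section~\ref{SectSome} to find some critical point. Section~\ref{SectSlow} finds the leftmost one in $O(n\log n)$ time,\footnote{All logarithms are binary.} where $n$ is the length of the input. We speed up this algorithm in Section~\ref{SectLinear} and prove the linear bound in Section~\ref{SectBound}. Section~\ref{SectConcl} lists consequences and open questions.

\section{Preliminaries}\label{SectPrel}

For a string $w$ of length $|w| = n$, we write $w[i..j]$ for the \emph{substring} $w[i]w[i{+}1]\cdots w[j]$, which is empty if $i > j$. Intervals of integers are denoted by $[i..j]$, $[i..j)$, and $(i..j]$, where a parenthesis excludes the endpoint. A number $q \in [1..n]$ is a \emph{period} of $w$ if $w[1..n{-}q] = w[q{+}1..n]$. A \emph{border} of $w$ is a proper prefix of $w$ that is also a suffix. We call $w$ \emph{unbordered} if its only border is empty or, equivalently, its minimal period is $n$. If $w[i{-}d..i{-}1] = w[i..i{+}d{-}1]$ for some $d \ge 1$, with all indices in $[1..n]$, then $i$ is the \emph{center} of a \emph{square} of \emph{half-length} $d$.

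An integer $d \ge 1$ \emph{fits} at a position $i$ of $w$ if $w[j] = w[j{+}d]$ for all $j \in [i{-}d..i)$ such that $1 \le j \le n - d$. The least such $d$ is the \emph{local period} $\mu(i)$. The position $i$ is a \emph{critical point}, and $w[1..i{-}1]\cdot w[i..n]$ is a \emph{critical factorization}, if $\mu(i)$ equals the minimal period of $w$.

\begin{theorem}[see~\cite{CV,Lothaire}]\label{CFT}
A string with minimal period $p > 1$ has a critical point in $[2..p]$.
\end{theorem}

Our algorithms are deterministic. The input $w$ is read-only and is accessed only by tests of the form $w[i] = w[j]$. \emph{Constant space} means a constant number of integer variables of magnitude $O(n)$. The only arithmetic operations we need are addition, subtraction, and comparison, each of unit cost.

Orders on letters appear only in the proofs. A total order on letters induces the lexicographic order on strings, in which a proper prefix of a string is smaller than the string. A nonempty string $z$ is \emph{self-maximal} if no substring of $z$ is greater than the prefix of $z$ of the same length. This holds iff $z$ is its own maximal suffix. In particular, all nonempty prefixes of the maximal suffix of any string are self-maximal.

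\begin{lemma}[see~\cite{CP,Duval}]\label{Extend}
Let $z$ be self-maximal with minimal period $q$, let $a = z[|z|{+}1{-}q]$, and let $b$ be a letter. If $b = a$, then $zb$ is self-maximal with minimal period $q$. If $b < a$, then $zb$ is self-maximal and unbordered. If $b > a$, then $zb$ is not self-maximal.
\end{lemma}
\begin{proof}
Let $x$ be the longest border of $z$. Then $xa$ is a prefix of $z$ and $xb$ is a suffix of $zb$, which settles the case $b > a$. Let $b \le a$ and let $y$ be a proper suffix of $z$. If $y$ is not a border of $z$, then $y < z[1..|y|]$ and so $yb < z[1..|y|{+}1]$. Otherwise $y$ is a suffix of $x$, so $ya$ is a substring of $z$ and $yb \le ya \le z[1..|y|{+}1]$. Hence $zb$ is self-maximal. If $b < a$, then $yb < z[1..|y|{+}1]$ in both cases, so $zb$ is unbordered. If $b = a$, then $q$ remains the minimal period.
\end{proof}

\section{Maximal Suffix Algorithm}\label{SectSuffix}

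The usual maximal suffix algorithm~\cite{CP,Duval} keeps a candidate suffix $w[i..n]$ and consults the order only at mismatches. We run the same algorithm but let the candidate define the order: of two letters, the one that appears earlier in $w[i..n]$ is the greater. Formally, for each $i$ fix a total order $<_i$ on the letters of $w$ in which the letters of $w[i..n]$ decrease in the order of their first occurrences in $w[i..n]$, and all other letters are smaller than these.

Two difficulties arise. A comparison now requires a search, and the order changes whenever the candidate does. For example, on $w = 0120021$ and $c = 0$, Algorithm~1 starts at $i = 1$ with $0 > 1 > 2$ and ends at $i = 4$ with $0 > 2 > 1$. We show that the searches take linear time in total and that a change of the order never revives a discarded suffix.

\begin{algorithm}
\caption{Maximal suffix with a prescribed greatest letter $c$}
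\begin{algorithmic}[1]
\State $i \gets$ the first position of $c$ in $w$;\; $j \gets i + 1$;\; $q \gets 1$;\; $r \gets 0$;
\While{$j \le n$}
    \If{$w[j] = w[i{+}r]$}
        \State $j \gets j + 1$;\; $r \gets r + 1$;\; \textbf{if} $r = q$ \textbf{then} $r \gets 0$;\label{ln:match}
    \Else
        \State scan $w[i..i{+}r]$ for the first letter equal to $w[i{+}r]$ or to $w[j]$;
        \If{this letter is equal to $w[i{+}r]$}\Comment{$w[j] <_i w[i{+}r]$}
            \State $j \gets j + 1$;\; $q \gets j - i$;\; $r \gets 0$;\label{ln:less}
        \Else\Comment{$w[i{+}r] <_i w[j]$}
            \State $i \gets j - r$;\; $j \gets i + 1$;\; $q \gets 1$;\; $r \gets 0$;\label{ln:restart}
        \EndIf
    \EndIf
\EndWhile
\State \Return $i$;
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{MaxSuf}
Let $c$ be a letter of $w$, specified by one of its positions. In $O(n)$ time and constant space, Algorithm~1 finds a position $i$ such that $w[i..n]$ is the maximal suffix of $w$ for some total order whose greatest letter is $c$.
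\end{lemma}
\begin{proof}
We claim that the following conditions hold whenever the loop condition is tested:\\
(1) $w[i] = c$;\\
(2) $w[h..n] <_i w[i..n]$ for all $h < i$;\\
(3) $z = w[i..j{-}1]$ is self-maximal for $<_i$, its minimal period is $q$, and $r = |z| \bmod q$.\\
For $j = n + 1$ they show that the result is correct for the order $<_i$.

The conditions are clearly true initially. Consider an iteration and put $a = w[i{+}r]$ and $b = w[j]$. By~(3), $a = z[|z|{+}1{-}q]$. So, by Lemma~\ref{Extend}, lines~\ref{ln:match} and~\ref{ln:less} preserve the conditions.

Suppose line~\ref{ln:restart} is executed. Put $i' = j - r$ and $x = w[i..i{+}r{-}1]$. Then $xa$ is a prefix of $z$ and $w[i'..j] = xb$. The scan has met $b$ before $a$, so $a <_i b$ and \emph{$b$ occurs in $x$}. In particular, $x$ is nonempty and $w[i'] = c$. The new condition~(3) is trivial. To check~(2), take $h < i'$. We have $w[h..h{+}r] \le_i xa$: this follows from~(2) if $h < i$, and from~(3) if $h \ge i$, since $h + r < j$. Therefore
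\[
w[h..h{+}r] <_i xb.
\]
At the first mismatch of these two strings, the letter of $xb$ is a letter of $x$. Since both $w[i..n]$ and $w[i'..n]$ begin with $x$, the orders $<_i$ and $<_{i'}$ rank the letters of $x$ in the same way and put them above all other letters. Hence the displayed inequality also holds for $<_{i'}$, and $w[h..n] <_{i'} w[i'..n]$.

To bound the time, consider $\Phi = 3i + j + q \le 5n + 1$. An iteration ending in line~\ref{ln:match} takes constant time and increases $\Phi$ by one. Any other iteration takes $O(r + 1)$ time. Line~\ref{ln:less} replaces $q$ with $|z| + 1 \ge q + r + 1$. Line~\ref{ln:restart} increases $i$ by $|z| - r \ge q$, and so increases $\Phi$ by at least $3q - (r - 1) - (q - 1) > r + 1$. Thus the time of each iteration is at most proportional to the growth of $\Phi$.
\end{proof}

Rytter~\cite{Rytter} gave a simple constant space string matching algorithm based on the maximal suffix of the pattern. Any order serves his purpose, so Lemma~\ref{MaxSuf} carries his algorithm over to unordered alphabets. This gives a short proof of the Galil--Seiferas bounds, which we include to keep the paper self-contained. In the next two lemmas, $x$ and $y$ are substrings of $w$ or of its reversal.

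\begin{lemma}[cf.~\cite{GS,Rytter}]\label{Match}
The occurrences of a nonempty string $x$ in $y$ can be listed from left to right in $O(|x| + |y|)$ time and constant space. An occurrence at position $t$ is reported within $O(|x| + t)$ time from the start.
\end{lemma}
\begin{proof}
Using Lemma~\ref{MaxSuf}, write $x = uv$, where $v$ is the maximal suffix of $x$ for some order. To list the occurrences of $v$, we keep $t$ and $m$ such that $y[t..t{+}m{-}1] = v[1..m]$ and, if $m > 0$, the minimal period $q$ of $v[1..m]$. Initially $t = 1$ and $m = 0$. While $t + |v| - 1 \le |y|$, we do the following.

If $m < |v|$ and $y[t{+}m] = v[m{+}1]$, we increment $m$ and then set $q \gets m$ if $m = 1$ or $v[m] \ne v[m{-}q]$. By Lemma~\ref{Extend}, this keeps $q$ correct and $v[1..q]$ unbordered. Otherwise we report $t$ if $m = |v|$, and shift. If $m = 0$, we increment $t$. If $m > 0$, we add $q$ to $t$, which misses no occurrence, and replace $m$ with $0$ if $m < 2q$ and with $m - q$ if $m \ge 2q$. In the last case $q$ stays correct because $v[1..q]$ is unbordered. Every iteration increases $2t + m$, which gives the time bounds.

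Let $t$ be an occurrence of $v$ and let $t'$ be the previous one, or $0$ if there is none. By maximality, $v$ occurs in $x$ only as a suffix. So $x$ can occur at $t - |u|$ only if $t - t' > |u|$, and in this case we check $u$ letter by letter in $O(t - t')$ time.
\end{proof}

\section{Finding Some Critical Point}\label{SectSome}

We need two subroutines. Call $d \in [1..\min\{|x|,|y|\}]$ an \emph{overlap} of the pair $(x, y)$ if the suffix of $x$ of length $d$ is a prefix of $y$.

\begin{lemma}\label{Overlap}
The overlaps of $(x,y)$ can be listed in increasing order in $O(n)$ time and constant space. An overlap $d$ is reported within $O(d)$ time from the start.
\end{lemma}
\begin{proof}
We process $P = 1, 2, 4, \ldots$ while $P \le \min\{|x|,|y|\}$. A string of length $d \in [P..2P)$ is determined by its first $P$ and last $P$ letters. So such $d$ is an overlap iff $y[1..P]$ occurs in $x$ at position $|x| - d + 1$ and the suffix of $x$ of length $P$ occurs in $y$ at position $d - P + 1$. By Lemma~\ref{Match}, applied to reversed strings for the first condition, the numbers $d \in [P..2P)$ satisfying each condition can be listed in increasing order in $O(P)$ time. We intersect the two lists without storing them, always resuming the search whose last output is smaller. Summation over $P$ gives the bounds.
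\end{proof}

From now on, $p$ is the minimal period of the input $w$. It is equal to $n$ minus the largest overlap of $(w[2..n], w[1..n{-}1])$, or to $n$ if there is no overlap, so Lemma~\ref{Overlap} computes it. If $p = 1$, all positions are critical, and we assume $p > 1$.

For $d \in [1..p)$, let $l(d)$ be the length of the longest common prefix of $w$ and $w[d{+}1..n]$. Since $d$ is not a period, $d + l(d) < n$ and $w[l(d){+}1] \ne w[d{+}l(d){+}1]$. As in~\cite{Kos}, put $k = \max\{l(d) \colon d \in [1..p)\}$. Let $k'$ be the same number for the reversal of $w$.

\begin{lemma}\label{ComputeK}
The number $k$ and a number $d \in [1..p)$ with $l(d) = k$ can be found in $O(n)$ time and constant space.
\end{lemma}
\begin{proof}
Put $d_1 = 1$. In round $j$ we compute $l_j = l(d_j)$ letter by letter and use Lemma~\ref{Match} to find the least $d > d_j$ such that $w[1..l_j{+}1]$ occurs at position $d + 1$. If such $d$ exists and $d < p$, we continue with $d_{j+1} = d$. Otherwise we stop, and clearly $k = l_j$. Put $g_j = d_{j+1} - d_j$. The last two rounds take $O(n)$ time, and any other round $j$ takes $O(l_j + g_j)$ time. Since $\sum g_j < n$, it is enough to prove $l_j < g_j + g_{j+1}$ for these other rounds.

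For $m \in (g_j..l_j{+}1]$, we have $w[d_j{+}m] = w[d_{j+1}{+}m{-}g_j] = w[m{-}g_j]$. Hence, in this interval, the equality $w[m] = w[m{-}g_j]$ holds for $m \le l_j$ and fails for $m = l_j + 1$. In the same way, $w[m] = w[m{-}g_{j+1}]$ for $m \in (g_{j+1}..l_{j+1}]$. Since $l_{j+1} > l_j$, the assumption $l_j \ge g_j + g_{j+1}$ would give
\[
w[l_j{+}1] = w[l_j{+}1{-}g_{j+1}] = w[l_j{+}1{-}g_{j+1}{-}g_j] = w[l_j{+}1{-}g_j],
\]
which is a contradiction.
\end{proof}

For $i \in [1..n{+}1]$, let $\lambda(i)$ be the least $d < p$ such that $i$ is the center of a square of half-length $d$, and let $\lambda(i) = \infty$ if there is no such $d$. We call $i$ \emph{covered} if $\lambda(i) < \infty$. The position $n + 1$ is never covered. The next fact is a two-sided variant of~\cite[Lemma~4]{Kos}.

\begin{lemma}\label{Criterion}
Let $i \in [1..n]$.\\
(1) If $i \ge k + 2$ and $\mu(i) < p$, then $i - \mu(i) \ge 1$.\\
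(2) The position $i$ is critical iff $k + 2 \le i \le n - k'$ and $i$ is not covered.
\end{lemma}
\begin{proof}
Suppose $d = \mu(i) < p$ and $i - d < 1$. Then $w[j] = w[j{+}d]$ for all $j \le \min\{i - 1, n - d\}$. As $d$ is not a period, this minimum is $i - 1$, so $i - 1 \le l(d) \le k$. This proves~(1).

A number $d < p$ with $l(d) = k$ fits at every position $i \le k + 1$, so these positions are not critical. By symmetry, neither are the positions $i > n - k'$. Covered positions are obviously not critical. Conversely, if $k + 2 \le i \le n - k'$ and $\mu(i) < p$, then~(1) and its mirror image show that $i$ is the center of a square of half-length $\mu(i)$.
\end{proof}

Crochemore and Perrin~\cite{CP} obtain a critical point from the maximal suffixes for two opposite orders. Algorithm~1 does not let us reverse its order. However, it lets us choose the greatest letter, and with the right choice their argument needs only one order.

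\begin{theorem}\label{Some}
A critical point of a string on an unordered alphabet can be found in linear time and constant space.
\end{theorem}
\begin{proof}
Find $k$ and $d$ by Lemma~\ref{ComputeK} and run Algorithm~1 with $c = w[d{+}k{+}1]$. Let $v = w[i..n]$ be the resulting maximal suffix. If $i \le k + 1$, then $v$ and $w[i{+}d..n]$ both begin with $w[i..k]$ and continue with $w[k{+}1] \ne c$ and $c$, respectively. This contradicts the maximality of $v$, so $i \ge k + 2$.

Suppose $\mu(i) < p$. By Lemma~\ref{Criterion}(1), $w$ has a suffix $xv$ with $|x| = \mu(i)$. Either $v$ is a prefix of $x$, and then $v < xv$, or $v = xv'$, and then $v' < v$ gives $v = xv' < xv$. Both cases contradict maximality. Hence $i$ is critical.
\end{proof}

\section{$O(n\log n)$ Algorithm for the Leftmost Critical Point}\label{SectSlow}

By Lemma~\ref{Criterion}(2), it remains to solve the following problem: given $s \in [1..n]$, find the first uncovered position in $[s..n{+}1]$. We move a global pointer $i$ from $s$ to the right using Algorithm~2, which is essentially one iteration of the first algorithm of~\cite{Kos}.

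\begin{algorithm}
\caption{The procedure \textsc{Step}}
\begin{algorithmic}[1]
\State $d \gets \lambda(i)$;
\If{$d = \infty$} output $i$ and halt the whole computation;
\EndIf
\State \textbf{repeat} $i \gets i + 1$ \textbf{until} $i + d - 1 > n$ \textbf{or} $w[i{-}1] \ne w[i{+}d{-}1]$;
\end{algorithmic}
\end{algorithm}

A call that does not halt is a \emph{step} with \emph{period} $d$. If it moves the pointer from $i$ to $i'$, then $i$ is its \emph{origin} and $[i..i')$ is its \emph{range}. Every position of the range is the center of a square of half-length $d$, and $i'$ is not. We obtain $\lambda(i)$ from the least overlap of $(w[1..i{-}1], w[i..n])$. So, by Lemma~\ref{Overlap}, a step takes $O(d + i' - i)$ time and the halting call takes $O(n)$ time, all in constant space.

The next two lemmas say that steps with similar periods are far apart. They hold for any algorithm that calls \textsc{Step} and never decreases the pointer. The first one is a variant of~\cite[Lemma~7]{Kos}, whose proof is attributed there to Shur and Petrova.

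\begin{lemma}\label{Spacing}
Let two steps have origins $i < j$ and periods $d, d' \in [P..2P)$, respectively. Then $j - i \ge P$.
\end{lemma}
\begin{proof}
Assume $j - i < P$. If $d = d'$, then $w[m] = w[m{+}d]$ for all $m \in [i{-}d..i) \cup [j{-}d..j) = [i{-}d..j)$. So $j$ lies in the range of the first step and cannot be an origin.

Let $d \ne d'$. In this case we use only the equalities $d = \lambda(i)$ and $d' = \lambda(j)$. So, reversing $w$ if necessary, we may assume $d < d' < 2d$. The strings $u = w[i{-}d..i{-}1]$ and $u' = w[j{-}d'..j{-}1]$ are unbordered, because a nonempty border would give a shorter square with the same center. If $j - d' \ge i - d$, then $u'$ lies inside the square $uu$ centered at $i$ and has the period $d < d'$, which is impossible. Let $j - d' < i - d$. The string $y = w[j..i{+}d{-}1]$ is a suffix of $u$ and a prefix of $u'$, so $y = w[j{-}d'..i{+}d{-}d'{-}1]$. Hence $w[i{-}d..i{+}d{-}d'{-}1]$ is a prefix of $u$ and a suffix of $y$. It is thus a border of $u$ of length $2d - d' \in [1..d)$, which is again impossible.
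\end{proof}

\begin{lemma}\label{Count}
Consider the steps whose origins lie in a given interval of length $m$, and let $P$ and $e$ be positive integers.\\
(1) At most $2m/P + e$ of these steps have periods in $[P..2^eP)$.\\
(2) If $P \le m$, then the sum of their periods that belong to $[P..2P)$ is at most $4m$.
\end{lemma}
\begin{proof}
By Lemma~\ref{Spacing}, at most $m/P + 1$ of the steps have periods in $[P..2P)$. This gives~(2), and summation over $P, 2P, \ldots, 2^{e-1}P$ gives~(1).
\end{proof}

By Lemma~\ref{Count}(2), simply repeating \textsc{Step} solves our problem in $O(n\log n)$ time and constant space. This bound is tight for the plain scan~\cite[Section~5]{Kos}. Kosolobov removes the logarithm by copying computed local periods from one half of a square to the other, for which he keeps two arrays of length $n$.

\section{Linear Algorithm}\label{SectLinear}

We keep the idea of reusing earlier work but store no local periods. Suppose we know that all positions of some interval are centers of short squares. Then the same is true for every interval that has the same letters in and around it, and such intervals can be recognized by string matching. The knowledge required for this is one bit per interval.

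Put $K = 2^{16}$, $H = \lfloor \log n/(8K)\rfloor$, and $L_j = K^{H-j}\lceil (n+1)/K^H\rceil$ for $j \in [0..H]$. Note that $K^H \le n^{1/4}$ and $n < L_0 \le 2n$. We arrange intervals, called \emph{blocks}, into a complete $K$-ary tree of height $H$. The root is $[s..s{+}L_0)$, and a block of depth $j < H$ is split into $K$ consecutive \emph{children} of length $L_{j+1}$. The algorithm sets $i \gets s$ and calls the procedure \textsc{Scan} below on the root.

A block $B$ is \emph{entered} if \textsc{Scan}$(B)$ is called. It is \emph{noisy} if it contains the origin of a step with period at least $16|B|$. It is \emph{quiet} if it is entered and not noisy. These properties are settled once the pointer has passed $B$.

The \emph{context} of an interval $[y..y{+}\ell)$ is the string $w[y{-}16\ell..y{+}17\ell{-}1]$; it is defined only if these indices lie in $[1..n]$. A child $B'$ of $B$ is \emph{redundant} if there are three consecutive quiet children $B_0, B_1, B_2$ of $B$ to the left of $B'$ and an interval $J \subseteq B_1 \cup B_2$ of length $|B'|$ such that the contexts of $J$ and $B'$ are defined and equal.

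\begin{algorithm}
\caption{The procedure \textsc{Scan}$(B)$}
\begin{algorithmic}[1]
\If{$B$ is a leaf}
    \While{$i \in B$} \textsc{Step};
    \EndWhile
\Else
    \For{each child $B'$ of $B$, from left to right,}
        \If{$i \in B'$}
            \If{$B'$ is redundant}
                \State $i \gets \max B' + 1$;\Comment{$B'$ is \emph{skipped}}
            \Else
                \State \textsc{Scan}$(B')$;
            \EndIf
        \EndIf
    \EndFor
\EndIf
\end{algorithmic}
\end{algorithm}

Three observations follow directly from the code. When \textsc{Scan}$(B)$ returns, $i > \max B$. At any moment between steps, every position of $[s..i)$ lies in the range of a step or in a skipped block. Finally, when a block is entered, the pointer is inside it and all earlier ranges are to the left of the pointer, so:
\begin{itemize}
\item[$(*)$] if a block $B$ is entered and the range of a step contains a position $x > \max B$, then the origin of this step lies in $[\min B..x]$.
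\end{itemize}

\begin{lemma}\label{Skip}
If a block $B'$ is skipped, then $\lambda(x) < 16|B'|$ for all $x \in B'$.
\end{lemma}
\begin{proof}
We use induction on $\ell = |B'|$. Let $B_0, B_1, B_2$, and $J$ witness that $B'$ is redundant, and let $x \in J$. If $x$ lies in the range of a step, then, by $(*)$, the origin of this step is in one of the quiet blocks $B_0, B_1, B_2$. So its period is less than $16\ell$, and $\lambda(x) < 16\ell$. Otherwise $x$ lies in a skipped block. Since $B_1$, $B_2$, and their ancestors are entered, this block is shorter than $\ell$, and $\lambda(x) < 16\ell$ by induction. Thus the shortest square centered at any position of $J$ lies inside the context of $J$. As the contexts are equal, the same square is centered at the corresponding position of $B'$.
\end{proof}

So the pointer passes only covered positions. Since the root contains the uncovered position $n + 1$, the call on the root cannot return. Hence the algorithm halts in \textsc{Step} and outputs the first uncovered position of $[s..n{+}1]$.

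\section{Linear Time Bound}\label{SectBound}

We show that the total length of the entered blocks decreases geometrically with the depth. Informally, a long interval of covered positions must contain a long square. Most small blocks in the left half of this square are not noisy, so a block in the right half need not be entered. Only a step with a very large period can spoil this argument, and such steps are rare.

\begin{lemma}\label{Key}
If all $K$ children of a block $B$ are entered, then $B$ is noisy.
\end{lemma}
\begin{proof}
Put $L = |B|$ and $\ell = L/K$. Assume that all children of $B$ are entered but all steps with origins in $B$ have periods less than $16L$. We first find a square of half-length $D > 255\ell$ whose positions all lie in $B$.

Split the second quarter of $B$ into $16$ groups of $1024$ consecutive children. By Lemma~\ref{Count}(1), this quarter contains at most $2 + 6 = 8$ origins of steps with periods in $[L/4..16L)$. So there is a group such that all steps with origins in it have periods less than $L/4$. Let $I$ be the union of the children in this group except the first one. The pointer has passed $I$, because the last child of $B$ is entered. We have
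\[
\lambda(x) < L/4 \quad\text{for all } x \in I.
\]
Indeed, if $x$ lies in the range of a step, this follows from $(*)$ applied to the first child of the group. Otherwise $x$ lies in a skipped block, which is shorter than $\ell$, and Lemma~\ref{Skip} gives $\lambda(x) < 16\ell < L/4$.

Let $z$ be the substring of $w$ occupying $I$, so $|z| = 1023\ell$, and let $q$ be its minimal period. If $q \le |z|/2$, let $D$ be the largest multiple of $q$ not exceeding $|z|/2$. Then $D > |z|/4 > 255\ell$ and $z[1..2D]$ is the required square. If $q > |z|/2$, use Theorem~\ref{CFT} to choose $x \in I$ corresponding to a critical point of $z$, and put $D = \lambda(x)$. The number $D$ fits at this point of $z$, so $D \ge q > 255\ell$. Since $D < L/4$ and $x$ is in the second quarter of $B$, the square of half-length $D$ centered at $x$ lies in $B$.

Now choose $96$ consecutive children of $B$ that lie in the left half of the square and avoid the first $16\ell$ and the last $16\ell$ positions of this half. By Lemma~\ref{Count}(1), they contain at most $2\cdot 96/16 + 16 = 28$ origins of steps with periods in $[16\ell..16L)$. So at most $28$ of them are noisy. If we split them into $32$ consecutive triples, some triple $B_0, B_1, B_2$ consists of quiet blocks.

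The interval $B_1 \cup B_2$ shifted right by $D$ lies in the right half of the square and has length $2\ell$, so it contains a child $B'$ of $B$. Let $J \subseteq B_1 \cup B_2$ be $B'$ shifted left by $D$. The context of $J$ lies in the left half of the square and is therefore equal to the context of $B'$. Thus $B'$ is redundant and cannot be entered, a contradiction.
\end{proof}

\begin{lemma}\label{Decay}
For each $j \in [0..H]$, the number $N_j$ of entered blocks of depth $j$ is at most $\rho^j$, where $\rho = K - \frac12$.
\end{lemma}
\begin{proof}
We have $N_0 = 1$. Let $j < H$ and suppose that the bound holds for all depths up to $j$. A noisy block of depth $j$ contains the origin of a step with period at least $16L_j$. All periods are less than $L_0$, so this period belongs to $[16L_{m+1}..16L_m)$ for some $m < j$. Every origin lies in an entered block of depth $m$, and by Lemma~\ref{Count}(1) such a block contains at most $K/8 + 16$ origins of steps with periods in $[16L_{m+1}..16L_m)$. So the number of noisy blocks of depth $j$ is at most
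\[
\left(\frac K8 + 16\right)\sum_{m<j}\rho^m \le \frac{K/8 + 16}{\rho - 1}\,\rho^j \le \frac12\rho^j.
\]
By Lemma~\ref{Key}, each of the other entered blocks of depth $j$ has at most $K - 1$ entered children. Hence $N_{j+1} \le (K - 1)N_j + \frac12\rho^j \le \rho^{j+1}$.
\end{proof}

Put $\alpha = \rho/K < 1$. Lemma~\ref{Decay} gives $N_jL_j \le 2\alpha^jn$. Moreover, $\alpha^H = O(n^{-\varepsilon})$ for the constant $\varepsilon = \log(1/\alpha)/(8K) > 0$. Therefore
\begin{equation}\label{eq:sum}
\sum_{j=0}^{H-1} N_jL_j + N_HL_H\log n = O(n).
\end{equation}
We now account for the three kinds of work done by the algorithm.

\emph{Steps.} The ranges are disjoint, so the calls of \textsc{Step} take $O(n)$ time plus time proportional to the sum of all periods. Let $j < H$. Applying Lemma~\ref{Count}(2) with $P = L_{j+1}, 2L_{j+1}, \ldots, L_j/2$ to each entered block of depth $j$, we see that the periods in $[L_{j+1}..L_j)$ sum to at most $64N_jL_j$. Applying it with $P = 1, 2, 4, \ldots$ to each entered leaf, we see that the periods less than $L_H$ sum to $O(N_HL_H\log n)$. By~(\ref{eq:sum}), the total is $O(n)$.

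\emph{Redundancy tests.} To test a child $B'$ of $B$, we use Lemma~\ref{Match} to list the occurrences of the context of $B'$, if it is defined, in the part of $w$ within distance $16|B'|$ of $B$. Each occurrence determines an interval $J$. Given the $K$ bits that mark the quiet children of $B$, we check in constant time whether $J$ lies in the last two blocks of a quiet triple to the left of $B'$. So the at most $K$ tests in $B$ take $O(|B|)$ time and constant space. By~(\ref{eq:sum}), all tests take $O(n)$ time.

\emph{The recursion stack.} For each active call on a nonleaf block, we store only the index of the current child and the $K$ bits that mark the quiet children. This takes at most $(K + 16)H \le \frac14\log n$ bits in total, so the whole stack is a single integer $Z < n^{1/4}$. The bit of a block is set when the block is entered. While scanning a leaf, we keep the largest period $M$ of the steps made in it. On leaving the leaf, we clear the bit of each nonroot block $B$ on the current path such that $16|B| \le M$. Thus the bit of every block is correct when its call returns.

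Whenever we enter a block, leave it, or pass to its next child, we update $Z$, unpack the $K$ bits of the current call, and recompute the endpoints of the current block from $s$, $L_H$, and the stored indices. This takes $O(\log n)$ additions and accesses to bits of $Z$, and it happens $O(K^H) = O(n^{1/4})$ times. A bit of $Z$ can be read or changed in $O(n^{1/4})$ time by doubling and repeated subtraction. So the stack costs $O(\sqrt n\log n)$ time in total. The numbers $H$ and $L_H$ are computed at the start by the same means in $O(n)$ time.

Thus the first uncovered position of $[s..n{+}1]$ is found in $O(n)$ time and constant space. To find the first critical point at or after a position $s_0$, we compute $p$, $k$, and $k'$ as in Section~\ref{SectSome} and run the algorithm with $s = \max\{s_0, k + 2\}$. By Lemma~\ref{Criterion}(2), its output is the answer if it is at most $n - k'$, and otherwise there is no such critical point. We have proved our main result.

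\begin{theorem}\label{Main}
Given a string of length $n$ on an unordered alphabet and a position $s_0 \in [1..n]$, one can find the leftmost critical point in $[s_0..n]$, or report that there is none, in $O(n)$ time and constant space. In particular, the leftmost critical factorization can be computed within these bounds.
\end{theorem}

\section{Conclusion}\label{SectConcl}

Neither an order on the alphabet nor auxiliary arrays are needed to compute the leftmost critical factorization in linear time. The search phase of the Crochemore--Perrin algorithm needs only equality tests, the period $p$ of the pattern, and a critical point in $[1..p]$. So the whole algorithm, including the preprocessing, can now run in linear time and constant space on unordered alphabets. Our result also gives a constant space counterpart of~\cite{DLL}. If $x$ is not a power of a shorter string, then the conjugate $x[i..|x|]x[1..i{-}1]$ is unbordered iff $|x| + i$ is a critical point of $xxx$. Hence Theorem~\ref{Main} finds the least such $i$.

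Theorem~\ref{Main} cannot be extended to listing all critical points in linear time. For two new letters $\#$ and $\$$, all positions of $\#u\$$ except the first are critical iff $u$ contains no square, and deciding this requires $\Omega(n\log n)$ equality tests~\cite{ML}. We do not know whether all critical points can be listed in $O(n\log n)$ time and constant space.

The algorithm of Theorem~\ref{Some} is short and involves no large constants. In contrast, the constants in the proof of Theorem~\ref{Main} are very large, and its advantage over the scan of Section~\ref{SectSlow} is purely asymptotic. It would be interesting to find the leftmost critical point within the same bounds by a practical algorithm.

\end{document}
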